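\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[letterpaper]{geometry}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hgl}{\widehat{\mathfrak{gl}}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[equation]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Positive formulas for simple characters]{Positive formulas for the
characters of simple modules in Category $\mathscr{O}$: classical types
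and affine type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula without signs for the character of every simple highest
weight module over a classical Lie algebra, and over $\hgl_n$ at positive
level. It is a sum over patterns of Gelfand--Tsetlin type from which half
of the interlacing inequalities have been removed. Each pattern is counted
with a multiplicity built from Kazhdan--Lusztig structure constants. The
formula interpolates between the pattern formulas for integrable modules
and Kostant's partition function.

For the proof, we realize Verma characters as sums over piecewise linear
paths, in such a way that the tail of a path may be reflected in any wall
it touches. Folding these paths into the dominant chamber separates the
Verma characters into their simple constituents.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

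Kazhdan--Lusztig theory writes the character of a simple highest weight
module as a signed combination of Verma characters. The weight
multiplicities emerge as differences of much larger numbers, and the
formula does not even show that they are nonnegative. At the two ends of a
regular block one can do better. Integrable modules have bases indexed by
patterns or paths \cite{GT,Zh,Li}, and simple Verma modules have bases
indexed by Kostant partitions.

For the modules in between, Dhillon and Khare \cite{DK} single out the
search for a manifestly positive character formula as a long-standing open
problem. They solve its qualitative form, by describing positively the
\emph{set} of weights of every simple highest weight module over every
Kac--Moody algebra.

In this paper we treat the multiplicities. We give a positive formula for
the character of every simple highest weight module in types $A$, $B$, $C$
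and $D$, with no regularity or integrality assumption. We do the same for
$\hgl_n$ whenever the shifted level is not a nonpositive rational number.
Besides explicit combinatorics, the only input is a table of structure
constants of the Kazhdan--Lusztig basis. These are nonnegative integers,
and for integral weights they depend only on the Weyl group.

This is not a complete solution of the problem, in two respects. First, we
do not treat integral weights in exceptional, other affine, or indefinite
types, nor the critical and negative levels. Second, no combinatorial rule
for the structure constants is known in general, and we do not supply one.
Where such a rule is available, our formula becomes completely
combinatorial.

\section{Statements of results}\label{Sresults}

Unless stated otherwise, $\g$ is one of $\gl_n$, $\mathfrak{so}_{2n+1}$,
$\mathfrak{sp}_{2n}$, $\mathfrak{so}_{2n}$ and $\hgl_n$. The last of these
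is the sum of the Kac--Moody algebra $\hsl_n$ and a Heisenberg algebra,
which we let act on a Fock space. Its simple characters are therefore
those of $\hsl_n$ multiplied by $\prod_{k\geqslant1}(1-e^{-k\delta})^{-1}$.
We write weights in the usual coordinates, which are recalled in
Subsection~\ref{Scoords}.

Until Subsection~\ref{Snonint}, $\lambda$ is an integral weight, and in
the affine case $\lambda+\rho$ has level $\ell>0$. We write
\[
\lambda+\rho=w\xi,
\]
where $\xi$ is dominant and the element $w$ of the Weyl group $W$ is as
long as possible.

\subsection{The multiplicity of a path}

Let $\{C_x\}$ be the Kazhdan--Lusztig basis of $\Z[W]$, and write
\[
C_xC_y=\sum_z h(x,y,z)\,C_z,\qquad h(x,y,z)\in\Z^{\geqslant0}.
\]
Let $D$ be the closed dominant chamber. Consider a piecewise linear path
$\pi$ in $D$, with vertices $\pi_0,\dots,\pi_q$, such that $\pi_0$ lies on
no wall. Let $J_k$ be the set of simple reflections fixing $\pi_k$, and
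$w_{J_k}$ the longest element of the group $W_{J_k}$ they generate. We set
\begin{equation}\label{Ekappa}
\kappa_w(\pi):=\sum_{e=x_0,\,x_1,\,\dots,\,x_q=w}\ \prod_{k=1}^q
\frac{h(x_{k-1},w_{J_k},x_k)}{|W_{J_{k-1}\cap J_k}|}.
\end{equation}
We will see that in a nonzero term every factor is a positive integer.

Informally, one walks along $\pi$ and multiplies by $C_{w_J}$ on arriving
at a new face $J$. For instance, suppose $\pi$ touches one wall at a time,
in the order $s_1,\dots,s_k$. Then $\kappa_w(\pi)$ is the coefficient of
$C_w$ in $C_{s_1}\cdots C_{s_k}$, i.e., a weighted count of walks in the
$W$-graph.

\subsection{A positive formula in finite and affine type $A$}\label{SresA}

Let the indices $a,b$ run over $\{1,\dots,n\}$ for $\gl_n$, and over $\Z$
for $\hgl_n$. After twisting by a character of the center, we may assume
that $\xi$ has integer coordinates.

For $\zeta\in W\xi$, an \emph{array} with top row $\zeta$ is a family of
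integers $(p_{ab})_{a\leqslant b}$ with $p_{ab}\leqslant p_{a+1,b}$. By
convention $p_{b+1,b}=+\infty$. For $\gl_n$ we require $p_{1b}=\zeta_b$.
For $\hgl_n$ we require
\[
p_{a+n,b+n}=p_{ab}-\ell,\qquad\text{and}\qquad
p_{ab}=\zeta_b\ \text{ for } a\ll b .
\]
The weight of an array $P$ is
\begin{equation}\label{EwtA}
\wt(P):=e^\eta,\qquad
\eta=\zeta-\sum_{a=1}^n\sum_{b>a}(p_{a+1,b}-p_{ab})(\epsilon_a-\epsilon_b).
\end{equation}
A \emph{pattern} is an array whose rows weakly decrease, i.e.,
$p_{ab}\geqslant p_{a,b+1}$.

To an array $P$ we attach a path $\pi_P$, whose $b$-th coordinate we
picture as a particle on the real line. Put $\phi_a=-a$ in finite type and
$\phi_a=-a\ell/n$ in affine type. Imagine \emph{carriers}, the $a$-th of
which is at $\phi_a-t$ at time $t$. Particle $b$ starts on carrier $b$ and
gets off at $p_{bb}$. It waits there for carrier $b-1$, rides it to
$p_{b-1,b}$, waits for carrier $b-2$, and so on. It finally comes to rest
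at $\zeta_b$. If $P$ is a pattern, then $\pi_P$ stays in $D$.

\begin{theo}\label{TA}
Let $\g$ be $\gl_n$ or $\hgl_n$. Then
\begin{equation}\label{Emain}
e^\rho\ch L(\lambda)=\sum_P\kappa_w(\pi_P)\,\wt(P),
\end{equation}
where $P$ runs over the patterns with top row $\xi$.
\end{theo}

\noindent A Gelfand--Tsetlin pattern satisfies the further inequalities
$p_{ab}>p_{a+1,b+1}$. These hold exactly when no two particles meet. Thus
the theorem says that the patterns which violate them account for the
other simple modules in the block, and that the collisions determine which
ones.

For example, take $\g=\gl_2$ and $\xi$ regular. A pattern is an integer
$p_{22}\geqslant\xi_2$. If $p_{22}<\xi_1$, the particles never meet, and
we obtain a weight of the finite dimensional module. Otherwise they meet
once, and we obtain a weight of the antidominant Verma module.

\subsection{A positive formula in types $B$, $C$ and $D$}\label{SresBCD}

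\subsubsection{}
We begin with $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n}$. Let $\Lambda$
be whichever of $\Z$ and $\half+\Z$ contains the coordinates of $\xi$; the
latter occurs only in type $D$. Let $c_0\in\{0,\half\}$ be the least
nonnegative element of $\Lambda$.

A \emph{pattern} consists of elements $p_{ab},r_{ab}\in\Lambda$ for
$1\leqslant a\leqslant b\leqslant n$, and integers
$j_1,\dots,j_n\geqslant0$. Its top row is $(p_{1b})_b$. With the
convention $p_{a+1,a}=+\infty$, we require the following for each $a$.
\begin{enumerate}
\item[(i)] $p_{aa}\geqslant\dots\geqslant p_{a,n-1}\geqslant|p_{an}|$. In
type $C$, also $p_{an}\geqslant0$.
\item[(ii)] $r_{aa}\geqslant\dots\geqslant r_{an}\geqslant0$, and
$r_{ab}\leqslant\min(|p_{ab}|,|p_{a+1,b}|)$.
\item[(iii)] $j_a=0$ unless $r_{an}=\half$. If $r_{an}>0$, then $p_{an}$
has the sign of $(-1)^{j_a}p_{a+1,n}$.
\end{enumerate}

To define the path $\pi_P$, choose $N_1>\dots>N_n$ in $\Lambda$ larger
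than all $|p_{ab}|$, and read $p_{a+1,a}$ as $N_a$. The path starts at
$(N_1,\dots,N_n)$ and runs through stages $a=n,n-1,\dots,1$. In stage $a$
only the coordinates $x_b$ with $b\geqslant a$ move. Writing $\med$ for
the median of three numbers, they do so in three steps.
\begin{enumerate}
\item As $t$ decreases from $N_a$ to $c_0$, the coordinate $x_b$ has the
sign of $p_{a+1,b}$ and absolute value $\med(r_{ab},t,|p_{a+1,b}|)$.
\item The coordinate $x_n$ moves linearly to its negative, $j_a$ times.
\item As $t$ increases from $c_0$ to $N_a$, the coordinate $x_b$ has the
sign of $p_{ab}$ and absolute value $\med(r_{ab},t,|p_{ab}|)$.
\end{enumerate}
Thus a carrier sweeps in towards the origin, and then out again. The path
lies in $D$, and the faces it visits do not depend on the $N_a$.

Setting $z_a=e^{-\epsilon_a}$, the weight of a pattern is
\[
\wt(P):=\prod_{a=1}^n z_a^{d_a}\,\gamma_a(z_a),\qquad
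d_a:=\sum_{b\geqslant a}\big(|p_{ab}|-2r_{ab}\big)+\sum_{b>a}|p_{a+1,b}|.
\]
To define the power series $\gamma_a$, put $c=r_{an}$ and $j=j_a$, and let
$m$ be the number of $b$ with $r_{ab}=c$. In type $C$ we set
\[
\gamma_a(z):=1\ \text{ if } c>0,\qquad
\gamma_a(z):=(1-z^2)^{-m}\ \text{ if } c=0.
\]
In type $D$, call stage $a$ \emph{idle} if $m=1$, and $p_{an}$,
$p_{a+1,n}$ have the same sign and both exceed $c$ in absolute value. We
set $\gamma_a:=0$ for an idle stage, and otherwise
\begin{equation}\label{EgammaD}
\gamma_a(z):=\begin{cases}
1+(m-1)z^2, & c\geqslant1,\\
(1-z^2)^{1-m}, & c=0,\\
z^j\text{ for } j\leqslant1,\text{ and } 0\text{ for } j\geqslant2,
& c=\half,\ m=1,\\
(1-z^2)^{1-m/2}\,(\artanh z)^j/j!, & c=\half,\ m\geqslant2.
\end{cases}
\end{equation}
All these series have nonnegative coefficients. The coefficients are
integers, except in the last case.

\subsubsection{}
For $\mathfrak{so}_{2n+1}$ we reuse the patterns of type $C$. If
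$\xi\in\Z^n$, we multiply their weights by $\prod_a(1+z_a)$. If
$\xi\in(\half+\Z)^n$, a pattern with top row $\xi$ means a pattern of type
$C$ with a top row $\xi'\in\xi+\{\pm\half\}^n$. In this case we append the
segment from $\xi'$ to $\xi$ to its path, and multiply its weight by
$\prod_a z_a^{1/2}$.

\begin{theo}\label{TBCD}
With these definitions, Equation \eqref{Emain} holds for
$\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n}$.
\end{theo}

\subsection{Nonintegral highest weights}\label{Snonint}

A standard reduction removes the integrality assumption at no cost in
positivity. Let $\Delta^+$ be the positive roots, listed with
multiplicity. Let $\Delta^+_\lambda$ consist of those $\alpha$ for which
$\langle\lambda+\rho,\check\alpha\rangle\in\Z$. For $\hgl_n$ we read this
condition as $(\lambda+\rho,\alpha)\in\Z$, and apply it also to imaginary
roots.

\begin{pro}\label{Pnonint}
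Let $\lambda$ be any weight. In the affine case, assume that the level of
$\lambda+\rho$ does not lie in $\Q^{\leqslant0}$. Then $\Delta^+_\lambda$
is the disjoint union of the positive roots of algebras $\g_1,\dots,\g_s$
from our list. Moreover, $\lambda+\rho$ restricts to an integral weight
$\lambda_i+\rho_i$ of each $\g_i$, of positive level if $\g_i$ is affine,
and
\[
e^{-\lambda}\ch L(\lambda)=\prod_{i=1}^s e^{-\lambda_i}\ch L(\lambda_i)
\prod_{\alpha\in\Delta^+\setminus\Delta^+_\lambda}\frac1{1-e^{-\alpha}}.
\]
\end{pro}

\noindent The same holds for an exceptional Lie algebra, provided that
$\Delta^+_\lambda$ has no exceptional component.

\subsection{Three completely combinatorial cases}

In the following cases the Kazhdan--Lusztig basis disappears from the
formula.

\begin{cor}\label{Cexplicit}
Let $\pi$ be the path of a pattern.
\begin{enumerate}
\item If $w=e$, then $\kappa_w(\pi)$ is $1$ if $\pi$ touches no wall, and
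$0$ otherwise.
\item Let $\g=\gl_n$, and let $w$ be $321$-avoiding. If three particles
ever meet, then $\kappa_w(\pi)=0$. Otherwise, stack the Temperley--Lieb
generators indexed by the successive collisions. If the result is the
diagram of $w$ together with $k$ closed loops, then $\kappa_w(\pi)=2^k$.
If not, then $\kappa_w(\pi)=0$.
\item Let $\g=\hgl_2$ and $w\neq e$. Suppose that the successive
collisions spell a word with $k$ letters and $u$ runs. If this word and
$w$ begin with the same reflection, then $\kappa_w(\pi)$ is $2^{k-u}$
times the number of walks on the positive integers from $1$ to the length
of $w$ with $u-1$ steps $\pm1$. Otherwise $\kappa_w(\pi)=0$.
\end{enumerate}
\end{cor}

\noindent Part (1) gives back patterns of the familiar kind for integrable
modules, cf.\ \cite{GT,Zh}, and cylindric partitions in the affine case,
cf.\ \cite{GK}. Part (2) includes all integral simple modules that are
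locally finite under a Levi subalgebra $\gl_k\oplus\gl_{n-k}$. At the
other extreme, let $w$ be the longest element of a finite Weyl group. Then
\eqref{Emain} is a regrouping of Kostant's partition function.

\subsection{Earlier work}

The idea of grouping families of lattice paths by their union, and
recording a product of elements $C_{w_J}$, is due to Goulden--Jackson
\cite{GJ} and Greene \cite{Gr}. Haiman \cite{Ha} and Rhoades--Skandera
\cite{RS} combined it with Kazhdan--Lusztig positivity to study immanants.
Our Lemma~\ref{Llifts} is this idea for a general Weyl group, and refines
the reflection principle of \cite{GZ}.

For $\gl_n$, a positive formula can also be extracted from the
Gelfand--Tsetlin multiplicities studied in \cite{BrK,KTWWY,We}. We
therefore claim only a short proof in that case. Our affine arrays are
versions of the affine Gelfand--Tsetlin patterns of \cite{FFNR}. To our
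knowledge, Theorem~\ref{TBCD} and the affine case of Theorem~\ref{TA} are
new. The content of both is the construction of path models for Verma
characters which are compatible with folding.

For further formulas for sets of weights, see \cite{Te}. For results and
conjectures on inequalities between the multiplicities considered here,
see \cite{HMMS,KMS}.

\subsection{A further problem -- path models in other types}

The criterion we use, Proposition~\ref{Pcrit}, makes sense for any
symmetrizable Kac--Moody algebra and any dominant $\xi$ with finite
stabilizer. We do not know whether a path model satisfying it always
exists. The remaining classical affine types, where the particles would
move between two mirrors, seem the natural next case.

\subsection*{Organization of the paper}

Section~\ref{Sprelim} fixes notation and states the results we cite.
Section~\ref{Sfold} reduces \eqref{Emain} to the construction of a path
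model. Sections~\ref{SA} and~\ref{SBCD} construct these models.
Section~\ref{Slast} proves Proposition~\ref{Pnonint} and
Corollary~\ref{Cexplicit}.

\section{Preliminaries and notations}\label{Sprelim}

\subsection{Roots and chambers}\label{Scoords}

In finite type we write $\zeta=\sum_a\zeta_a\epsilon_a$, and let $W$ act
on $V=\R^n$. The positive roots of $\gl_n$ are $\epsilon_a-\epsilon_b$ for
$a<b$. Those of $\mathfrak{so}_{2n}$ are $\epsilon_a\pm\epsilon_b$ for
$a<b$. To the latter we add the $2\epsilon_a$ for $\mathfrak{sp}_{2n}$,
and the $\epsilon_a$ for $\mathfrak{so}_{2n+1}$. The chamber $D$ is
defined by $x_1\geqslant\dots\geqslant x_n$, together with
$x_n\geqslant0$ in types $B$ and $C$, or $x_{n-1}\geqslant-x_n$ in type
$D$.

For $\hgl_n$, the weights are spanned by
$\epsilon_1,\dots,\epsilon_n,\Lambda_0,\delta$. The $\epsilon_a$ are
orthonormal for the invariant form, and are orthogonal to the isotropic
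vectors $\Lambda_0$ and $\delta$, which satisfy $(\Lambda_0,\delta)=1$.
Extend the $\epsilon_a$ to all $a\in\Z$ by
$\epsilon_{a+n}=\epsilon_a-\delta$. The positive roots, listed with
multiplicity, are then
\[
\epsilon_a-\epsilon_b,\qquad 1\leqslant a\leqslant n,\quad b>a.
\]
A weight $\zeta$ has level $\ell=(\zeta,\delta)$ and coordinates
$\zeta_a=(\zeta,\epsilon_a)$.

Let $V$ be the space of real sequences with $x_{a+n}=x_a-\ell$. The group
$W$ acts on $V$ by permuting indices, and $D$ consists of the weakly
decreasing sequences. As $\ell\neq0$, a weight of level $\ell$ is
determined by its coordinates and its norm. In particular, $W\xi$ embeds
in $V$.

In all cases $W$ acts properly on $V$, and each orbit meets $D$ exactly
once. The stabilizer of a point of $D$ is a finite group generated by
simple reflections.

\subsection{Kazhdan--Lusztig theory}

We write $C_w=\sum_v P_{v,w}(1)\,v$, where the $P_{v,w}$ are the
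Kazhdan--Lusztig polynomials.

\begin{pro}[\cite{KL,Lu}; see also \cite{EW}]\label{PKL}
Let $J$ be a set of simple reflections with $W_J$ finite.
\begin{enumerate}
\item $C_{w_J}=\sum_{u\in W_J}u$.
\item The $C_w$ with $w$ longest in $wW_J$ form a $\Z$-basis of the right
$W_J$-invariants in $\Z[W]$.
\item The structure constants $h(x,y,z)$ are nonnegative.
\end{enumerate}
\end{pro}

The next theorem is due to Beilinson--Bernstein \cite{BB} and
Brylinski--Kashiwara \cite{BK} in finite type. See \cite{So} for the
reduction to integral weights, and \cite[Theorem 1.1]{KT} for the affine
case.

\begin{theo}\label{TKL}
Let $\xi$ be a weight which pairs with no positive real coroot to give a
negative integer. In the affine case, assume its level is not in
$\Q^{\leqslant0}$. Then for $v$ in the integral Weyl group $W_\xi$,
\[
\ch M(v\xi-\rho)=\sum_w P_{v,w}(1)\,\ch L(w\xi-\rho).
\]
Here $w$ runs over the elements of $W_\xi$ that are longest in their coset
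modulo the stabilizer of $\xi$, and the polynomials are those of $W_\xi$.
Equivalently, for such $w$,
\[
\ch L(w\xi-\rho)=\sum_{v\geqslant w}(-1)^{|v|-|w|}Q_{w,v}(1)\,
\ch M(v\xi-\rho),
\]
where the $Q_{w,v}$ are the inverse Kazhdan--Lusztig polynomials and
$|\cdot|$ is the length in $W_\xi$.
\end{theo}

\section{Folding paths}\label{Sfold}

All paths in $V$ are continuous and piecewise linear, and start at a point
of $D$ lying on no wall. The \emph{fold} of a path $x$ is the path sending
$t$ to the point of $D$ in $Wx(t)$. A \emph{lift} of a path $\pi$ in $D$
is a path with fold $\pi$.

\subsection{Counting lifts}

\begin{lem}\label{Llifts}
Let $\pi$ be a path in $D$ with vertices $\pi_0,\dots,\pi_q$. For
$v\in W$, the number of lifts of $\pi$ which end at $v\pi_q$ is the
coefficient of $v$ in $\sum_w\kappa_w(\pi)\,C_w$.
\end{lem}

\begin{proof}
Let $F_k(v)$ be the number of lifts of the first $k$ segments which end at
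$v\pi_k$, and put $F_k=\sum_vF_k(v)\,v$. Then $F_0=1$, and $F_k$ is right
$W_{J_k}$-invariant.

Put $I=J_{k-1}\cap J_k$. A wall of $D$ contains an interior point of the
$k$-th segment if and only if it contains both endpoints. Hence every
interior point has stabilizer $W_I$. By continuity, over this segment a
lift is one of the distinct translates $u[\pi_{k-1},\pi_k]$, for
$u\in W/W_I$. The translates ending at $v\pi_k$ are those with
$u\in vW_{J_k}/W_I$. Therefore
\[
F_k(v)=\sum_{u\in W_{J_k}/W_I}F_{k-1}(vu),\qquad\text{i.e.,}\qquad
F_k=\frac{F_{k-1}\,C_{w_{J_k}}}{|W_I|}.
\]
Expanding these products in the Kazhdan--Lusztig basis gives
\eqref{Ekappa}.
\end{proof}

The operation $F\mapsto FC_{w_{J_k}}/|W_I|$ sends the right
$W_{J_{k-1}}$-invariants of $\Z[W]$ to its right $W_{J_k}$-invariants. By
Proposition~\ref{PKL}, its matrix in the Kazhdan--Lusztig basis has
entries in $\Z^{\geqslant0}$. This proves the assertion following
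\eqref{Ekappa}.

\subsection{A criterion for positivity}

\begin{pro}\label{Pcrit}
Suppose we are given a set of objects, called arrays. Each array $Q$ has a
path $\pi_Q$ ending in $W\xi$, and a weight $\wt(Q)$, which is a formal
sum of exponentials with nonnegative coefficients. Assume the following.
\begin{enumerate}
\item[(a)] For each $\zeta\in W\xi$, the weights of the arrays whose paths
end at $\zeta$ sum to
$e^\zeta\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})^{-1}$.
\item[(b)] The arrays fall into classes of constant weight. The paths of
the arrays in a class are the lifts of a single path in $D$, each
occurring once.
\end{enumerate}
Then \eqref{Emain} holds, where $P$ runs over the arrays whose paths lie
in $D$.
\end{pro}

\begin{proof}
Fix a weight $\mu$, and consider
\[
F=\sum_{v\in W}\dim M(v\xi-\rho)_\mu\ v.
\]
This sum is finite, since $\xi$ has finite stabilizer and only the $v$
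with $\mu+\rho\leqslant v\xi\leqslant\xi$ contribute. By
Theorem~\ref{TKL},
\[
F=\sum_w\dim L(w\xi-\rho)_\mu\ C_w .
\]
On the other hand, let $c_P$ be the coefficient of $e^{\mu+\rho}$ in
$\wt(P)$. Each class contains exactly one array $P$ with path in $D$. By
(a), (b) and Lemma~\ref{Llifts},
\[
F=\sum_Pc_P\sum_w\kappa_w(\pi_P)\,C_w .
\]
It remains to compare the coefficients of $C_w$.
\end{proof}

\begin{re}
The positivity of the coefficients of $F$ uses only the properties in
Proposition~\ref{PKL}. The $p$-canonical bases also have these properties
\cite{JW}. So the formal characters obtained by putting
$p$-Kazhdan--Lusztig polynomials into Theorem~\ref{TKL} have nonnegative
coefficients, for every prime $p$ and every $\g$ on our list.
\end{re}

\section{A positive formula in finite and affine type $A$}\label{SA}

In this section we prove Theorem~\ref{TA}, by checking that the arrays of
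Subsection~\ref{SresA} satisfy Proposition~\ref{Pcrit}. Their paths are
parametrized by $\R$. However, they lie in the interior of $D$ for
$t\ll0$ and are constant for $t\gg0$, so we may restrict them to a large
compact interval.

Put $d_{ab}=p_{a+1,b}-p_{ab}$ for $a<b$. An array with top row $\zeta$ is
the same as a finitely supported function $\epsilon_a-\epsilon_b\mapsto
d_{ab}$ from $\Delta^+$ to $\Z^{\geqslant0}$. Thus condition (a) follows
from \eqref{EwtA}. We turn to condition (b).

\subsection{Recognizing the paths of arrays}

\begin{lem}\label{LrecA}
A path $x$ ending in $W\xi$ is the path of an array if and only if it
satisfies the following conditions, and the array is then unique.
\begin{enumerate}
\item $x_b(t)=\phi_b-t$ for $t\ll0$, and $x$ is constant for $t\gg0$.
\item The time axis is a finite union of intervals, on each of which every
coordinate is either a constant integer or the position of a carrier.
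\end{enumerate}
\end{lem}

\begin{proof}
The conditions are clearly necessary. Conversely, they imply that
$x_b(t)+t$ is weakly increasing. This function equals $\phi_a$ while
particle $b$ rides carrier $a$, and the $\phi_a$ strictly decrease in $a$.
Hence the particle rides carriers in decreasing order of index, starting
with $b$, and each for an interval of time. Between rides it rests at
integers. We recover $p_{ab}$ as its position just after $x_b(t)+t$
exceeds $\phi_a$.
\end{proof}

If two paths have the same fold, then on each interval of a finite
subdivision they differ by a permutation of the coordinates. So conditions
(1) and (2) pass to folds and to lifts. It follows that the arrays fall
into classes, the paths in each class being the lifts of one path in $D$.

\begin{lem}\label{LdomA}
The path of an array lies in $D$ if and only if the array is a pattern.
The path of a pattern touches no wall if and only if
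$p_{ab}>p_{a+1,b+1}$ for all $a\leqslant b$.
\end{lem}

\begin{proof}
For $y\in\R$, let $a_b(y)$ be the largest $a\leqslant b$ with $p_{ab}<y$,
or $-\infty$ if there is none. Particle $b$ passes below $y$ at time
$\phi_{a_b(y)}-y$, or never. So $x_b\geqslant x_{b+1}$ at all times if and
only if $a_b(y)\leqslant a_{b+1}(y)$ for all $y$. This is equivalent to
$p_{ab}\geqslant p_{a,b+1}$ for all $a\leqslant b$.

Two particles can first meet only at the position of a carrier. Particle
$b$ is at the position of carrier $a$ exactly when $a\leqslant b$ and the
carrier lies in $[p_{ab},p_{a+1,b}]$. For a pattern, this interval meets
$[p_{a,b+1},p_{a+1,b+1}]$ if and only if $p_{ab}\leqslant p_{a+1,b+1}$.
\end{proof}

\subsection{Invariance of the weight}

The following lemma completes the proof of Theorem~\ref{TA}.

\begin{lem}
The weight $e^\eta$ of an array depends only on the fold of its path.
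\end{lem}

\begin{proof}
For $c\in\Z$, let $g_a(c)$ be the number of particles on carrier $a$ while
it travels from $c$ to $c-1$. This depends only on the fold. For a
function $f$ on $\Z$ and any large integer $N$, so does
\begin{align*}
S_a(f):=&\ -f(N)+\sum_{c\leqslant N}g_a(c)\big(f(c)-f(c-1)\big)\\
=&\ -f(p_{aa})+\sum_{b>a}\big(f(p_{a+1,b})-f(p_{ab})\big).
\end{align*}
By \eqref{EwtA}, we have
\[
\eta_a=\zeta_a+\sum_{a'<a}d_{a'a}-\sum_{b>a}d_{ab}
=p_{aa}-\sum_{b>a}d_{ab}.
\]
This is $-S_a(f)$ for $f(c)=c$. So the fold determines the coordinates of
$\eta$, which proves the lemma for $\gl_n$.

For $\hgl_n$, we must also recover the norm of $\eta$. Take $f(c)=c^2$.
Given $1\leqslant a\leqslant n$ and $b>a$, write $b=b'+kn$ with
$1\leqslant b'\leqslant n$, and put $a'=a-kn$. By periodicity,
\[
p_{a+1,b}^2-p_{ab}^2=p_{a'+1,b'}^2-p_{a'b'}^2-2k\ell\,d_{ab}.
\]
For fixed $b'$, every $a'<b'$ occurs exactly once, so the first two terms
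telescope to $p_{b'b'}^2-\zeta_{b'}^2$. Moreover $K:=\sum k\,d_{ab}$ is
the coefficient of $\delta$ in $\zeta-\eta$. Thus
\[
\sum_{a=1}^nS_a(f)=-\sum_{b=1}^n\zeta_b^2-2\ell K
=(\eta,\eta)-(\zeta,\zeta)-\sum_{b=1}^n\eta_b^2 .
\]
As $(\zeta,\zeta)=(\xi,\xi)$, the fold determines $(\eta,\eta)$.
\end{proof}

\section{A positive formula in types $B$, $C$ and $D$}\label{SBCD}

We now prove Theorem~\ref{TBCD}. Until Subsection~\ref{SB}, $\g$ is of
type $C$ or $D$.

\subsection{Arrays and their folds}

We define an \emph{array} by removing the ordering from the definition of
a pattern. It consists of elements $p_{ab},r_{ab}\in\Lambda$ with
\[
0\leqslant r_{ab}\leqslant\min(|p_{ab}|,|p_{a+1,b}|),
\]
and, for each $a$, a word $\mathbf j_a$ in the letters
$\{b:r_{ab}=\half\}$. Whenever $r_{ab}>0$, we require that $p_{ab}$ and
$p_{a+1,b}$ have opposite signs exactly when $b$ occurs in $\mathbf j_a$
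an odd number of times.

The path of an array is defined as in Subsection~\ref{SresBCD}, except
that in step (2) the coordinates listed in $\mathbf j_a$ move to their
negatives, one after another. The weight is also defined as before, where
now $c=\min_br_{ab}$ and $j$ is the length of $\mathbf j_a$. In the
definition of an idle stage, $n$ is replaced by the unique $b$ with
$r_{ab}=c$.

The median is monotone in its arguments. Hence an array has its path in
$D$ exactly when it is a pattern, with $\mathbf j_a$ consisting of $j_a$
copies of the letter $n$.

\begin{lem}\label{LfoldBCD}
These arrays satisfy condition (b) of Proposition~\ref{Pcrit}.
\end{lem}

\begin{proof}
Folding sorts the absolute values of the coordinates. In type $D$ it also
gives the last coordinate the sign of the product of all of them. In
particular $\max|p_{ab}|$ depends only on the fold, so we may use the same
$N_a$ for all paths with a given fold. Before stage $a$ the $a$-th
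coordinate is alone at $N_a$, and so is the same in all these paths.

Consider step (1) of a stage. The paths of arrays are characterized by the
property that each $|x_b|$ is piecewise either a constant in $\Lambda$ or
equal to $t$. Indeed, a continuous function with this property can agree
with $t$ only on one interval, and so is a median. The sign of $x_b$ is
determined by continuity, unless $x_b$ leaves $0$, in which case both
signs are allowed. The same applies to step (3). This property depends
only on the multiset of absolute values, and so passes to folds and lifts.

A segment in step (2) moves one coordinate from $\pm\half$ to $\mp\half$,
while the others have absolute value at least $\half$. This step occurs
only in type $D$, where such a segment crosses no wall in its interior.
So the fold and the lifts of this segment are among its $W$-translates,
and these are segments of the same kind.

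Thus the folds and lifts of paths of arrays are paths of arrays, and an
array can be read off from its path. It remains to consider the weights.
The numbers $d_a$, $c$, $m$ and $j$ depend only on the absolute values of
the coordinates.

Finally, suppose that $m=1$ and $r_{ab}=c$. For $b'\neq b$, both
$|p_{ab'}|$ and $|p_{a+1,b'}|$ exceed $c$, and $x_{b'}$ keeps its sign
throughout the stage. So the stage is idle exactly when all entries of the
rows $a$ and $a+1$ exceed $c$ in absolute value, and the product of the
coordinates has the same sign at both ends of the stage. In type $D$ this
depends only on the fold.
\end{proof}

\subsection{Summing over one stage}

Fix $p,p'\in\Lambda^k$. Consider the pairs $(r,\mathbf j)$ which may occur
in a stage leading from $p'$ to $p$. Let $\gamma(r,\mathbf j)$ be the
corresponding series, and put
\[
d(r)=\sum_b\big(|p_b|+|p_b'|-2r_b\big),\qquad
G=\prod_{b=1}^k\frac{z^{|p_b-p_b'|}}{1-z^2}.
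\]

\begin{lem}\label{Lstage}
The sum $\sum_{r,\mathbf j}z^{d(r)}\gamma(r,\mathbf j)$ equals $G$ in type
$C$, and $(1-z^2)G$ in type $D$.
\end{lem}

\begin{proof}
For $x,y\in\Lambda$, summing a geometric series gives
\[
\frac{z^{|x-y|}}{1-z^2}=\begin{cases}
\displaystyle\sum_{c_0<r\leqslant\min(|x|,|y|)}z^{|x|+|y|-2r}
+\frac{z^{|x|+|y|-2c_0}}{1-z^2}, & xy\geqslant0,\\[4mm]
\displaystyle z^{2c_0}\cdot\frac{z^{|x|+|y|-2c_0}}{1-z^2}, & xy<0,
\end{cases}
\]
where $r$ runs over $\Lambda$. Let $R$ be the set of $r\in\Lambda^k$ such
that $c_0\leqslant r_b\leqslant\min(|p_b|,|p'_b|)$, and $p_bp_b'>0$
whenever $r_b>c_0$. Let $m(r)$ be the multiplicity of the least entry of
$r$, and let $f$ be the number of $b$ with $p_bp_b'<0$. Put
$R_+=\{r\in R:\min r>c_0\}$ and $R_0=R\setminus R_+$. Multiplying over
$b$, we obtain
\begin{equation}\label{EG}
G=\sum_{r\in R_+}z^{d(r)}+\sum_{r\in R_0}z^{d(r)}\,
\frac{z^{2c_0f}}{(1-z^2)^{m(r)}}.
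\end{equation}
In type $C$ we have $c_0=0$, and this is the claim.

Now consider type $D$, and let $R_{\rm id}\subset R$ be the set of idle
$r$. Given $r\in R_+$ and an index $b$ at which $r$ is least, lowering
$r_b$ by one produces an idle element. Every idle element arises exactly
once in this way, as we see by raising its least entry. Hence
\begin{equation}\label{Eidle}
\sum_{r\in R_{\rm id}}z^{d(r)}=\sum_{r\in R_+}m(r)\,z^{d(r)+2}.
\end{equation}
Multiplying \eqref{EG} by $1-z^2$ gives
\[
(1-z^2)G=\sum_{R_+}z^{d(r)}-\sum_{R_+}z^{d(r)+2}
+\sum_{R_0}z^{d(r)+2c_0f}(1-z^2)^{1-m(r)}.
\]
An idle $r$ has $m(r)=1$, and can exist only if $f=0$. So it contributes
$z^{d(r)}$ to either the first or the third sum. We replace these
contributions using \eqref{Eidle}, and combine them with the second sum.
Since $m(r)-1$ vanishes on $R_{\rm id}$, the result is
\[
(1-z^2)G=\sum_{R_+\setminus R_{\rm id}}z^{d(r)}\big(1+(m(r)-1)z^2\big)
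+\sum_{R_0\setminus R_{\rm id}}z^{d(r)+2c_0f}(1-z^2)^{1-m(r)}.
\]
This agrees with \eqref{EgammaD} on $R_+$, and on $R_0$ if $c_0=0$.

It remains to treat $r\in R_0\setminus R_{\rm id}$ when $c_0=\half$. Write
$m=m(r)$. We must show that
$\sum_{\mathbf j}\gamma(r,\mathbf j)=z^f(1-z^2)^{1-m}$. If $m=1$, only the
word of length $f$ contributes, and this is clear. If $m\geqslant2$,
introduce commuting involutions $\sigma_b$ for the $b$ with $r_b=\half$.
From
\[
1+z\sigma_b=(1-z^2)^{1/2}\exp(\sigma_b\artanh z)
\]
we deduce
\[
(1-z^2)^{1-m}\prod_b(1+z\sigma_b)=(1-z^2)^{1-m/2}\sum_{j\geqslant0}
\frac{(\artanh z)^j}{j!}\Big(\sum_b\sigma_b\Big)^j.
\]
We finish by comparing the coefficients of
$\prod_{b:\,p_bp_b'<0}\sigma_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TBCD} in types $C$ and $D$]
By Lemma~\ref{LfoldBCD}, it remains to check condition (a) of
Proposition~\ref{Pcrit}. Apply Lemma~\ref{Lstage} to stage $a$, with
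$p_{a+1,a}=N_a$, and divide by $z_a^{N_a}$. In type $C$, we find that the
arrays with given entries $p_{ab}$ have total weight
\begin{equation}\label{Erows}
\prod_{a=1}^n\bigg(\frac{z_a^{-p_{aa}}}{1-z_a^2}\prod_{b>a}
\frac{z_a^{|p_{ab}-p_{a+1,b}|}}{1-z_a^2}\bigg).
\end{equation}
On the other hand, for $b>a$ and $x\in\Lambda$, we have
\[
\frac{e^{x\epsilon_b}}
{(1-e^{-\epsilon_a+\epsilon_b})(1-e^{-\epsilon_a-\epsilon_b})}
=\sum_{y\in\Lambda}\frac{z_a^{|x-y|}}{1-z_a^2}\,e^{y\epsilon_b}.
\]
Using this for $a=1,2,\dots$ in turn expands
$e^\zeta\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})^{-1}$ as the sum of
\eqref{Erows} over all $(p_{ab})$ with top row $\zeta$. This is condition
(a).

In type $D$, Lemma~\ref{Lstage} multiplies \eqref{Erows} by
$\prod_a(1-z_a^2)$. This removes exactly the roots $2\epsilon_a$.
\end{proof}

\subsection{Type $B$}\label{SB}

The algebras $\mathfrak{so}_{2n+1}$ and $\mathfrak{sp}_{2n}$ have the same
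Weyl group and chamber. The product
$\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})^{-1}$ for the former is
$\prod_a(1+z_a)$ times that for the latter. This settles the case
$\xi\in\Z^n$.

Let $\xi\in(\half+\Z)^n$. For $\zeta\in W\xi$, we have
\[
e^\zeta\prod_a(1+z_a)=\prod_az_a^{1/2}
\sum_{\zeta'\in\zeta+\{\pm1/2\}^n}e^{\zeta'}.
\]
Take as arrays ending at $\zeta$ those of type $C$ with such a top row
$\zeta'$, followed by the segment $[\zeta',\zeta]$. Multiply their weights
by $\prod_az_a^{1/2}$. Then condition (a) holds.

Along the last segment, $x_a\pm x_b$ starts at an integer and changes by
at most $1$, while $x_a$ starts at an integer and changes by $\half$. So
the segment crosses no wall in its interior, and lies in a closed chamber.
The set of such segments is $W$-stable. Hence condition (b) follows from
type $C$, which completes the proof of Theorem~\ref{TBCD}. \qed

\section{Nonintegral weights and explicit multiplicities}\label{Slast}

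\begin{proof}[Proof of Proposition \ref{Pnonint}]
The irreducible subsystems of a classical root system are classical. This
gives the $\g_i$ in finite type.

For $\hgl_n$, put $\zeta=\lambda+\rho$, and call $a,b\in\Z$ equivalent if
$\zeta_a-\zeta_b\in\Z$. Then $\Delta_\lambda^+$ consists of the roots
$\epsilon_a-\epsilon_b$ with $a,b$ equivalent. We obtain one $\g_i$ for
each equivalence class, taken up to translation by $n$.

If $\ell\notin\Q$, a class is finite, and gives a general linear algebra.
If $\ell>0$ is rational with denominator $u$, a class is stable under
translation by $un$. Say it has $n_i$ elements in each period. Listing
them in increasing order identifies its roots with those of $\hgl_{n_i}$,
with null root $u\delta$. The level of $\zeta$ for this algebra is the
positive integer $u\ell$.

In all cases, the integral Weyl group is the product of the Weyl groups of
the $\g_i$, and the roots of distinct $\g_i$ are orthogonal. Write
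$\lambda+\rho=w\xi$ as in Theorem~\ref{TKL}. Then
\[
e^{-\lambda}\ch L(\lambda)\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})
=\sum_{v\geqslant w}(-1)^{|v|-|w|}Q_{w,v}(1)\,e^{v\xi-w\xi}.
\]
The right-hand side is the product over $i$ of the same expressions for
the pairs $(\g_i,\lambda_i)$. Applying Theorem~\ref{TKL} to each $\g_i$
gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cexplicit}]
(1) The sign character of $W$ sends $C_e$ to $1$ and every other $C_x$ to
$0$. Apply it to the element $F_q$ in the proof of Lemma~\ref{Llifts}.

For the other parts, suppose that $J_k$ consists of commuting reflections.
As $F_{k-1}C_s=2F_{k-1}$ for $s\in J_{k-1}$, we then have
\[
F_k=F_{k-1}\prod_{s\in J_k\setminus J_{k-1}}C_s .
\]
In other words, each collision of two particles multiplies by the
corresponding $C_s$.

(2) The quotient of $\Q[S_n]$ by the ideal generated by the elements
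$C_{sts}$, for adjacent $s,t$, is the Temperley--Lieb algebra with loop
value $2$. By \cite{FG}, the image of $C_w$ is the diagram of $w$ if $w$
is $321$-avoiding, and is zero otherwise. If three particles meet, then
$F_q$ lies in this ideal. If not, its image is the product of the
generators indexed by the collisions.

(3) Here $W$ is infinite dihedral, with generators $s$ and $t$, and no
point lies on both walls of $D$. We have $C_s^2=2C_s$ and $C_tC_s=C_{ts}$.
If $x$ has length at least two and ends in $t$, then
$C_xC_s=C_{xs}+C_{xt}$. The first relation reduces the word to an
alternating one of length $u$, and gives the factor $2^{k-u}$. The other
two give the walks.
\end{proof}

\end{document}
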